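\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\nb}{\bar\nabla}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks[2]

\title[Round points for flows by power sums]
{Pinching and round-point convergence for flows by power sums of the
principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study convex hypersurfaces of $\R^{n+1}$ that move inward with speed
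$\kappa_1^p+\dots+\kappa_n^p$. If $n\leq5$, we show that for every $p>1$
every smooth closed strictly convex hypersurface shrinks to a round point,
with no pinching or symmetry assumption. This carries a result of
Schn\"urer and Andrews--Chen for surfaces over to dimensions three, four
and five. In any dimension we reach the same conclusion for large $p$,
provided the ratio of the largest to the smallest initial curvature is at
most $\exp(p/10^4)$. In particular, each strictly convex hypersurface
becomes round for all sufficiently large $p$. The first result comes from a
monotone product of the speed and a difference of radii. The second
combines a barrier for the largest radius with Aleksandrov reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which curvature flows make convex hypersurfaces spherical as they
disappear? For speeds that are homogeneous of degree one, much is known.
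Huisken~\cite{Huisken} treated the mean curvature and Chow~\cite{Chow} the
$n$th root of the Gauss curvature. Andrews covered large classes of speeds
in all dimensions~\cite{An94,An07} and all parabolic speeds for
surfaces~\cite{An10}. In these results the maximum principle preserves a
bound on the ratio of the principal curvatures.

For degree greater than one this mechanism works only near the sphere.
Convergence under an initial pinching condition was proved by
Chow~\cite{Chow} for powers of the Gauss curvature, by
Schulze~\cite{Schulze} for powers of the mean curvature, by
Alessandroni--Sinestrari~\cite{AS} for powers of the scalar curvature, and
by Andrews--McCoy~\cite{AM} for general speeds. Franzen~\cite{Franzen}
considered explicit pinching conditions for some speeds in $\R^4$.
Andrews and McCoy point out that the behaviour without pinching appears to
be a much harder problem.

In dimensions $n\geq3$ it has been solved for two families. For powers of
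the Gauss curvature, the entropy estimates of Guan--Ni~\cite{GN} and
Andrews--Guan--Ni~\cite{AGN} combine with the rigidity theorem of
Brendle--Choi--Daskalopoulos~\cite{BCD}. For the elementary symmetric
functions $\sigma_k$, Luo--Wei--Zhang--Zhou~\cite{LWZZ} recently found a
monotone entropy. Both arguments rely on the divergence structure of the
speed.

Surfaces are better understood. After Andrews' solution of Firey's
problem~\cite{An99}, Schn\"urer~\cite{Schnuerer} proved convergence for the
speed $\kappa_1^p+\kappa_2^p$ with $p=2$ and several other integer
exponents, and Schulze and Schn\"urer~\cite[Appendix]{Schulze} did so for
$H^\alpha$ with $1\leq\alpha\leq5$. Andrews and Chen~\cite{AC} observed that
the product of the speed and the difference of the two principal radii is
conserved by the reaction terms of the flow. They announced
\cite[Section~3]{AC} that its maximum is nonincreasing for the speed
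$\kappa_1^p+\kappa_2^p$ for every $p>1$. This was the first example of
speeds of arbitrarily high degree that round all convex surfaces.

Here we prove the corresponding statement for hypersurfaces of dimension up
to five, and we treat high powers in every dimension. No divergence
structure is used.

\subsection{Main results}

Let $n\geq2$ and $p>1$. Let $M_0=X_0(M)\subset\R^{n+1}$ be a smooth closed
embedded hypersurface that is strictly convex, meaning that all its
principal curvatures are positive. We consider
\begin{equation}\label{eq:flow}
 \partial_tX=-F\nu,\qquad
 F=\frac1n\sum_{i=1}^n\kappa_i^p,\qquad X(\cdot,0)=X_0,
\end{equation}
where $\nu$ is the outer unit normal. The factor $1/n$ only rescales time.
The solution exists on a finite maximal interval $[0,T)$ and shrinks to a
point $x_*$ (Proposition~\ref{prop:extinction}). Put
\begin{equation}\label{eq:ell}
 \ell(t)=\bigl((p+1)(T-t)\bigr)^{1/(p+1)},
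\end{equation}
and let $u(\cdot,t)$ be the support function of $(M_t-x_*)/\ell(t)$.

\begin{theorem}\label{thm:low}
Let $2\leq n\leq5$ and $p>1$. Then every smooth closed strictly convex
hypersurface $M_0\subset\R^{n+1}$ contracts to a round point
under~\eqref{eq:flow}. More precisely, for every integer $j\geq0$ and every
$0<\mu<p-1$ there is $C=C(M_0,p,j,\mu)$ such that
\begin{equation}\label{eq:convergence}
 \|u(\cdot,t)-1\|_{C^j(\Sn)}\leq C\,\ell(t)^\mu\qquad(0\leq t<T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:high}
For every $n\geq2$ there is $p_0(n)$ with the following property. If
$p\geq p_0(n)$ and the smooth closed strictly convex hypersurface
$M_0\subset\R^{n+1}$ satisfies
\begin{equation}\label{eq:Lambda}
 \Lambda:=\frac{\max_{M_0}\max_i\kappa_i}{\min_{M_0}\min_i\kappa_i}
 \leq\exp\bigl(p/10^4\bigr),
\end{equation}
then $M_0$ contracts to a round point under~\eqref{eq:flow},
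and~\eqref{eq:convergence} holds.
\end{theorem}

To our knowledge, Theorem~\ref{thm:low} gives the first natural family of
speeds of arbitrarily high degree, other than the powers of the Gauss
curvature, that rounds all strictly convex hypersurfaces in a dimension
$n\geq3$. The theorem of~\cite{AM} needs curvature ratios close to one. In
Theorem~\ref{thm:high} the admissible ratio grows exponentially with the
degree, so any given $M_0$ is covered once $p$ is large. We do not know
whether Theorem~\ref{thm:low} remains true for $n\geq6$; see
Remark~\ref{rem:limit}.

\subsection{Discussion of the proof}

We parametrize by the normal and write $r_1\geq\dots\geq r_n$ for the
principal radii. Both theorems are reduced to the estimate
\begin{equation}\label{eq:goal}
 F\,(r_1-r_n)\leq C.
\end{equation}
Since $p>1$, this bound improves under rescaling.

\medskip
\noindent\emph{A monotone quantity.}
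For $n\geq3$ the evolution of $r_n$ contains terms of the wrong sign that
involve derivatives of the intermediate radii. We avoid them by comparing
$r_1$ with a power mean, and we consider
\begin{equation*}
 \cW=F\,(r_1-\bar r),\qquad
 \bar r^{\,-p}=
 \begin{cases}
  \frac1n(r_1^{-p}+\dots+r_n^{-p}),&n\leq4,\\[2pt]
  \frac14(r_2^{-p}+\dots+r_5^{-p}),&n=5.
 \end{cases}
\end{equation*}
In both cases $\cW$ depends only on $F$ and $r_1$. The main gradient term
produced by the factor $F$ is cancelled by a term in the evolution of $r_1$
that comes from the Codazzi equation. This cancellation, for the product of
the speed and a radius, also underlies \cite{BCD,GLM,LWZZ}.

Subtracting $\bar r$ disposes of the reaction terms but creates a further
gradient term. That term is controlled as long as no radius is smaller than
roughly $(1-\frac3{2p})\bar r$. A mean over $m$ radii gives
$r_i\geq m^{-1/p}\bar r$ automatically. Because $\log4<3/2$, this is enough
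for every $p$ when $m\leq4$.

\medskip
\noindent\emph{High powers.}
In any dimension $\max\cW$ is monotone once the curvature ratio stays below
about $1+\frac1{2p}$, so the task is to reach this regime. Reflection shows
that the distance from $x_*$ to $M_t$ is at least the smallest principal
radius of $M_t$. For large $p$, the Harnack inequality makes that radius
almost as large as $\ell(t)$. The maximum principle can then be applied to
$r_1/u^2$, and it shows that all rescaled radii are eventually $1+O(1/p)$.
Finally we magnify the deviation from the sphere by $p$ and let
$p\to\infty$. The limit is a bounded eternal solution of a uniformly
parabolic equation, and a second reflection argument shows that it is
umbilic.

\medskip
Section~\ref{sec:prelim} contains the evolution equations and basic
estimates. The algebraic inequalities are proved in
Section~\ref{sec:algebra} and the monotonicity in
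Section~\ref{sec:monotone}. Theorems~\ref{thm:low} and~\ref{thm:high} are
proved in Sections~\ref{sec:convergence} and~\ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

In this section $n\geq2$ and $p>1$ are arbitrary.

\subsection{Convex hypersurfaces and evolution equations}

Let $\sigma$ and $\nb$ be the metric and connection of $\Sn$, and let $h$ be
the support function of the body $\Omega_t$ bounded by $M_t$. The tensor
$B=\nb^2h+h\sigma$ has eigenvalues $r_1\geq\dots\geq r_n>0$. By the Codazzi
equation, $T_{kij}=\nb_kB_{ij}$ is totally symmetric. The
flow~\eqref{eq:flow} is equivalent to
\begin{equation}\label{eq:support}
 \partial_th=-F(B),\qquad F(B)=\frac1n\tr B^{-p}.
\end{equation}
Set $a^{ij}=-\partial F/\partial B_{ij}$. In an orthonormal eigenbasis of
$B$ this matrix is diagonal, with entries $a_i=\frac pn r_i^{-p-1}$. We
write
\begin{equation*}
 \cA=\sum_ia_i,\qquad \cP=\partial_t-a^{ij}\nb_i\nb_j.
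\end{equation*}
Then $\sum_ia_ir_i=pF$, and by the power mean inequality
\begin{equation}\label{eq:means}
 \cA\geq pF^{1+1/p},\qquad
 (nF)^{-1/p}\leq r_n\leq F^{-1/p}\leq r_1.
\end{equation}
The second derivative of $F$ in the direction of a symmetric matrix $V$ is
\begin{equation}\label{eq:hessian}
 \ddot F(V,V)=(p+1)\sum_i\frac{a_i}{r_i}V_{ii}^2
 +\sum_{i\ne j}\frac{a_j-a_i}{r_i-r_j}V_{ij}^2,
\end{equation}
where the quotients are extended by continuity
\cite[Theorem~5.1]{An07}. Every term is nonnegative, so $F$ is convex in
$B$. The power mean $F^{-1/p}$ is concave in $B$.

Differentiating~\eqref{eq:support} and commuting derivatives gives (see
\cite[Lemma~10]{AMZ})
\begin{align}
 \cP h&=\cA h-(p+1)F,\qquad \cP F=\cA F,\label{eq:evol-hF}\\
 \cP B_{ij}&=-\ddot F(\nb_iB,\nb_jB)+(p-1)F\sigma_{ij}-\cA B_{ij}.
 \label{eq:evol-B}
\end{align}
We need the following inequality for the largest radius. Compare
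\cite[Lemma~5]{BCD}.

\begin{lemma}\label{lem:r1}
Let $\varphi$ be smooth near $(z_0,t_0)$. Suppose that $\varphi\geq r_1$ at
nearby points with $t\leq t_0$, with equality at $(z_0,t_0)$. Then at
$(z_0,t_0)$, in an orthonormal eigenbasis of $B$, we have
$T_{111}=\nb_1\varphi$, and $\nb_j\varphi=0$ whenever $j\ne1$ and
$r_j=r_1$. Moreover,
\begin{equation}\label{eq:r1}
 \cP\varphi\leq(p-1)F-\cA\varphi-(p+1)\sum_i\frac{a_i}{r_i}T_{1ii}^2
 -2\sum_{r_j<r_1}\frac{a_j(\nb_j\varphi)^2}{r_1-r_j}.
\end{equation}
In particular,
\begin{equation}\label{eq:r1-weak}
 \cP\varphi\leq(p-1)F-\cA\varphi-\frac2\varphi\sum_ia_i(\nb_i\varphi)^2.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $S=\varphi\sigma-B$ is nonnegative, and at $(z_0,t_0)$ it
vanishes on the top eigenspace of $B$. Hence $\partial_tS_{11}\leq0$, and
each $\nb_kS$ vanishes on that eigenspace. Thus $T_{k11}=\nb_k\varphi$ for
all $k$. If $j\ne1$ and $r_j=r_1$, then $\nb_j\varphi=T_{j11}=T_{11j}=0$.

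Extend the basis by parallel transport along the geodesic with initial
velocity $e_k$ and parameter $s$. Evaluate $S$ on the vector
$e_1+s\sum_{r_j<r_1}\lambda_je_j$. The second derivative at $s=0$ is
nonnegative, and minimizing over the $\lambda_j$ gives
\begin{equation*}
 \nb_k\nb_kS_{11}\geq2\sum_{r_j<r_1}\frac{T_{k1j}^2}{r_1-r_j}.
\end{equation*}
We multiply by $a_k$, sum, and keep only $k=1$ on the right. Since
$T_{11j}=\nb_j\varphi$, we get
\begin{equation*}
 \cP\varphi\leq\cP B_{11}
 -2\sum_{r_j<r_1}\frac{a_1(\nb_j\varphi)^2}{r_1-r_j}.
\end{equation*}
By~\eqref{eq:hessian},
\begin{equation*}
 \ddot F(\nb_1B,\nb_1B)\geq(p+1)\sum_i\frac{a_i}{r_i}T_{1ii}^2
 +2\sum_{r_j<r_1}\frac{a_j-a_1}{r_1-r_j}(\nb_j\varphi)^2.
\end{equation*}
Now~\eqref{eq:evol-B} gives~\eqref{eq:r1}. To obtain~\eqref{eq:r1-weak},
keep only $i=1$ in the first sum and use $p+1\geq2$ and $r_1-r_j\leq r_1$.
\end{proof}

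We use the following form of the estimates of Krylov~\cite{Krylov} and
Schauder \cite[Chapter~IV]{Lieberman}. Let $\eta$ be a bounded solution on
$\Sn\times[s_0,s_1)$ of
\begin{equation}\label{eq:krylov}
 \partial_s\eta=G(\nb^2\eta+\eta\sigma)+\lambda\eta.
\end{equation}
Suppose that the argument of $G$ stays in a compact convex set, near which
$G$ is smooth, orthogonally invariant, concave and uniformly elliptic. Then
all derivatives of $\eta$ are bounded for $s\geq s_0+\delta$. The bounds
depend only on $\delta>0$ and on bounds for the data just listed.

\subsection{Extinction and the Harnack inequality}

The next statement is standard; compare~\cite{AMZ}. We recall the argument.

\begin{proposition}\label{prop:extinction}
The flow~\eqref{eq:flow} has a unique smooth strictly convex solution on a
maximal interval $[0,T)$, with $T<\infty$. The quantity $\max r_1$ is
nonincreasing, $\min F$ is nondecreasing, and $\Omega_t$ shrinks to a point
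$x_*$ as $t\to T$.
\end{proposition}

\begin{proof}
Short-time existence and uniqueness follow from parabolicity, and
$T<\infty$ from comparison with a sphere. The monotonicity statements follow
from~\eqref{eq:evol-hF} and~\eqref{eq:r1-weak}, because $\cA r_1\geq pF$.

Suppose that all the $\Omega_t$ contain a ball of radius $2\delta$, centred
at the origin. Following Tso~\cite{Tso}, we compute at a spatial maximum of
$F/(h-\delta)$ that
\begin{equation*}
 \partial_t\frac F{h-\delta}
 \leq\frac{F\bigl((p+1)F-\delta\cA\bigr)}{(h-\delta)^2}.
\end{equation*}
By~\eqref{eq:means} the right side is negative when $F$ is large. So $F$ is
bounded, and the radii are bounded above and away from zero. The estimates
for~\eqref{eq:krylov} then extend the solution past $T$, which is
impossible. Thus $\bigcap_t\Omega_t$ has empty interior.

By Blaschke's rolling theorem \cite[Section~3.2]{Schneider}, every
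$\Omega_t$ is an intersection of balls of radius $\max r_1(\cdot,0)$. So is
$\bigcap_t\Omega_t$. Such a set has interior points if it contains two
distinct points.
\end{proof}

From now on the origin is at $x_*$. Because $F^{-1/p}$ is concave in $B$,
Andrews' Harnack inequality \cite[Theorem~5.6]{AnHarnack} (see also
\cite[Theorem~13]{AMZ}) applies. It states that $t^{p/(p+1)}F(z,t)$ is
nondecreasing in $t$ for each $z\in\Sn$. Hence
\begin{equation}\label{eq:harnack}
 F(z,t)\leq2F(z,t')\qquad(T/2\leq t\leq t'<T).
\end{equation}

\subsection{Normalization}

With $\ell$ as in~\eqref{eq:ell}, set $\tau=-\log\ell$ and $u=h/\ell$. Let
$\tau_0$ be the value of $\tau$ at $t=T/2$. A tilde indicates that a
quantity is computed from $u$. Thus $\wt r_i=r_i/\ell$,
$\wt F=\ell^pF$ and $\wt\cP=\partial_\tau-\wt a^{ij}\nb_i\nb_j$. We have
\begin{equation}\label{eq:normalized}
 \partial_\tau u=u-\wt F,\qquad
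 \wt\cP u=(1+\wt\cA)u-(p+1)\wt F.
\end{equation}
A sphere of radius $\ell(t)$ at time $t$ vanishes at time $T$. By the
comparison principle,
\begin{equation}\label{eq:spheres}
 \operatorname{inradius}(\Omega_t)\leq\ell(t)
 \leq\operatorname{circumradius}(\Omega_t).
\end{equation}
In particular $\min u\leq1$.

As in Hamilton~\cite{Hamilton}, we integrate the Harnack inequality in time.
By~\eqref{eq:harnack}, for $T/2\leq t<t'<T$,
\begin{equation*}
 \tfrac12(t'-t)F(z,t)\leq h(z,t)-h(z,t')\leq2(t'-t)F(z,t').
\end{equation*}
In normalized terms, for $\tau\geq\tau_0$ and $\delta>0$ this gives
\begin{align}
 \wt F(z,\tau)&\leq2(p+1)\,
 \frac{u(z,\tau)-e^{-\delta}u(z,\tau+\delta)}{1-e^{-(p+1)\delta}},
 \label{eq:F-upper}\\
 \wt F(z,\tau+\delta)&\geq\frac{p+1}2\,e^{-p\delta}
 \bigl(u(z,\tau)-e^{-\delta}u(z,\tau+\delta)\bigr).
 \label{eq:F-lower}
\end{align}
Letting $\delta\to\infty$ in~\eqref{eq:F-upper}, we find
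\begin{equation}\label{eq:F-u}
 \wt F\leq2(p+1)u\qquad(\tau\geq\tau_0).
\end{equation}

\subsection{Location of the extinction point}

We apply Aleksandrov reflection to the support function, following
Chow--Gulliver~\cite{CG}.

\begin{lemma}\label{lem:reflection}
At every time, $\min_{\Sn}u\geq\min_{\Sn}\wt r_n\geq(n\max_{\Sn}\wt F)^{-1/p}$.
\end{lemma}

\begin{proof}
The second inequality is contained in~\eqref{eq:means}. For the first, fix
$t_0<T$ and $e\in\Sn$, and put
\begin{equation*}
 r=\min r_n(\cdot,t_0),\qquad\lambda=h(e,t_0)-r,\qquad
 z^*=z-2\langle z,e\rangle e.
\end{equation*}
Since $B\geq r\sigma$ at time $t_0$, the one-homogeneous extension of
$h(\cdot,t_0)-r$ is convex, and hence sublinear. We apply this to
$z=z^*+2\langle z,e\rangle e$. It shows that
\begin{equation*}
 \omega(z,t)=h(z,t)-h(z^*,t)-2\lambda\langle z,e\rangle
\end{equation*}
is nonpositive at $t=t_0$ on the hemisphere $\langle z,e\rangle\geq0$.

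The function $\omega$ is the difference of two solutions
of~\eqref{eq:support}, so it solves a linear parabolic equation. It vanishes
on the equator. Hence $\omega\leq0$ on the hemisphere for $t_0\leq t<T$.
Since $h\to0$ as $t\to T$, it follows that $\lambda\geq0$.
\end{proof}

\section{Inequalities for the barrier}\label{sec:algebra}

Fix $\iota\in\{0,1\}$ and put $m=n-\iota$. We allow $\iota=0$ for every
$n\geq2$, and $\iota=1$ only for $n=5$. For $F>0$ and $W\geq0$, define
positive numbers $\phi(F,W)$ and $\rho(F,W)$ by
\begin{equation}\label{eq:barrier}
 \phi-\rho=\frac WF,\qquad m\rho^{-p}+\iota\phi^{-p}=nF.
\end{equation}
After eliminating $\phi$, the left side of the second equation decreases
strictly from $\infty$ to $0$ as $\rho$ increases. So the solution is unique
and smooth, and implicit differentiation gives $\partial_W\phi>0$.

Primes denote the scale-invariant derivatives
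\begin{equation*}
 \phi'=F\,\partial_F\phi,\qquad\phi''=F^2\partial_F^2\phi,
\end{equation*}
and likewise for $\rho$. Differentiating~\eqref{eq:barrier} once and twice,
we obtain
\begin{align}
 \phi'-\rho'&=-(\phi-\rho),&
 m\rho^{-p-1}\rho'+\iota\phi^{-p-1}\phi'&=-nF/p,\label{eq:first}\\
 \phi''-\rho''&=2(\phi-\rho),&
 m\rho^{-p-1}\rho''+\iota\phi^{-p-1}\phi''&=E,\label{eq:second}
\end{align}
where
\begin{equation*}
 E=(p+1)\bigl(m\rho^{-p-2}(\rho')^2+\iota\phi^{-p-2}(\phi')^2\bigr).
\end{equation*}
Finally, set
\begin{equation*}
 \Delta=1.39-\frac{0.64}p,
\end{equation*}
so that $0.75<\Delta<1.39$.

\begin{proposition}\label{prop:algebra}
For $W>0$ we have $\phi'<0<\phi''$, and
\begin{gather}
 \frac pn\bigl(m\rho^{-p-1}+\iota\phi^{-p-1}\bigr)(\phi+\phi')=(p-1)F,
 \label{eq:alg0}\\
 \phi^{-p-1}\phi''\leq E,\label{eq:alg1}\\
 \Bigl(\phi-\Bigl(1-\frac\Delta p\Bigr)\rho\Bigr)\phi''\leq2(\phi')^2.
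 \label{eq:alg2}
\end{gather}
\end{proposition}

\begin{proof}
All statements are invariant under
$(\phi,\rho,F,W)\mapsto(\lambda\phi,\lambda\rho,\lambda^{-p}F,\lambda^{1-p}W)$.
So we may assume that $\rho=1$ at the point considered. Write
\begin{equation*}
 \phi=x=1+d,\qquad\beta=\iota x^{-p-1},\qquad nF=m+\beta x.
\end{equation*}
Solving~\eqref{eq:first} and~\eqref{eq:second} gives
\begin{equation}\label{eq:solved}
 \phi'=-\frac{nF/p+md}{m+\beta},\qquad
 \phi''=\frac{2md+E}{m+\beta},\qquad
 \rho''=\frac{E-2\beta d}{m+\beta}.
\end{equation}
Hence $\phi'<0<\phi''$. Also $(m+\beta)(x+\phi')=nF-nF/p$, which
is~\eqref{eq:alg0}.

We need two elementary bounds. The functions $d(1+d)^{-p-1}$ and
$d^2(1+d)^{-p-1}$ attain their maxima at $d=1/p$ and $d=2/(p-1)$. Since
$(\frac p{p+1})^{p+1}\leq e^{-1}$ and $(\frac{p-1}{p+1})^p\leq e^{-2}$,
\begin{equation}\label{eq:maxima}
 d\,x^{-p-1}\leq\frac1{ep},\qquad
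 d^2x^{-p-1}\leq\frac{4e^{-2}}{p^2-1}.
\end{equation}

\medskip
\noindent\emph{Step 1. Proof of~\eqref{eq:alg1}.}
By~\eqref{eq:first} and Cauchy's inequality,
$(nF/p)^2\leq nF\cdot E/(p+1)$. Thus $E\geq nF/p\geq m/p$.
Using~\eqref{eq:solved}, \eqref{eq:maxima} and $m\geq2$, we get
\begin{equation*}
 x^{-p-1}\phi''\leq2d\,x^{-p-1}+\frac Em
 \leq\frac1p+\frac Em\leq\frac{2E}m\leq E.
\end{equation*}

\medskip
\noindent\emph{Step 2. Reformulation of~\eqref{eq:alg2}.}
Put
\begin{equation*}
 s=\frac1p,\quad\gamma=1+s,\quad\theta=\frac\beta{m+\beta},\quad
 U=pd,\quad V=(p-1)d,\quad Y=-p\rho',\quad P=p\rho''.
\end{equation*}
From~\eqref{eq:first} and~\eqref{eq:second},
\begin{equation*}
 Y=1-\theta V,\qquad
 -p\phi'=U+Y=x+(1-\theta)V,\qquad p\phi''=2U+P.
\end{equation*}
Therefore~\eqref{eq:alg2} is equivalent to $Q\geq0$, where
\begin{equation}\label{eq:Q}
 Q=2(U+Y)^2-(U+\Delta)(2U+P)=U(4Y-2\Delta-P)+2Y^2-\Delta P.
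\end{equation}
By~\eqref{eq:solved},
\begin{align*}
 P&=\gamma\Bigl[(1-\theta)Y^2+\frac\theta x(U+Y)^2\Bigr]-2\theta U\\
 &=\gamma\Bigl[1+\theta d
 +\theta(1-\theta)\Bigl(\theta+\frac{1-\theta}x\Bigr)V^2\Bigr]-2\theta U.
\end{align*}
Set $\xi_1=\theta V$ and $\xi_2=\gamma\theta V^2$. Since $U=V+d$,
$\gamma\leq2$ and $x\geq1$, we have
\begin{equation*}
 P\leq\gamma+\xi_2-2\xi_1,\qquad Y=1-\xi_1,\qquad Y^2\geq1-2\xi_1.
\end{equation*}
We insert these bounds in~\eqref{eq:Q} and split the resulting term
$-2\xi_1U$ into two parts. This gives
\begin{equation}\label{eq:Q-lower}
 Q\geq U\Bigl[4-\gamma-2\Delta-\xi_2-\tfrac12\xi_1\Bigr]
 +\Bigl[2-\gamma\Delta-\tfrac32\xi_1U-(4-2\Delta)\xi_1-\Delta\xi_2\Bigr].
\end{equation}

\medskip
\noindent\emph{Step 3. Both brackets are positive.}
Either $\iota=0$ and $\theta=0$, or $\iota=1$ and $m=4$. In both cases
$\theta\leq x^{-p-1}/4$. We have $1/(4e)<0.092$ and $e^{-2}<0.136$,
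so~\eqref{eq:maxima} gives
\begin{equation*}
 \xi_1\leq0.092\,(1-s),\qquad\xi_2\leq0.136\,(1-s),\qquad
 \xi_1U=\frac{\xi_2}{\gamma(1-s)}\leq0.136.
\end{equation*}
Since $4-\gamma-2\Delta=0.22+0.28s$, the first bracket
in~\eqref{eq:Q-lower} is at least $0.22-0.136-0.046>0$.

For the second bracket we use
\begin{gather*}
 2-\gamma\Delta=0.61-0.75s+0.64s^2,\qquad\tfrac32\xi_1U\leq0.204,\\
 (4-2\Delta)\xi_1+\Delta\xi_2\leq(0.368-0.048\Delta)(1-s)\leq0.332\,(1-s).
\end{gather*}
So the second bracket is at least $0.074-0.418s+0.64s^2$. This quadratic is
positive, because $0.418^2<0.175<0.189<4\cdot0.074\cdot0.64$.
\end{proof}

\section{A monotone pinching quantity}\label{sec:monotone}

With $\iota$ and $m$ as in Section~\ref{sec:algebra}, let
$J=\{\iota+1,\dots,n\}$, and define
\begin{equation}\label{eq:W}
 \bar r=\Bigl(\frac1m\sum_{i\in J}r_i^{-p}\Bigr)^{-1/p},\qquad
 \cW=F\,(r_1-\bar r)\geq0.
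\end{equation}
The pair $(r_1,\bar r)$ solves~\eqref{eq:barrier} with $W=\cW$. Hence
\begin{equation}\label{eq:equiv}
 r_1=\phi(F,\cW),\qquad\bar r=\rho(F,\cW).
\end{equation}

The quantity $\cW$ controls all differences of radii. Indeed,
\begin{equation*}
 r_n^{-p}-r_1^{-p}\leq\sum_{i\in J}(r_i^{-p}-r_1^{-p})
 =m\bigl(\bar r^{\,-p}-r_1^{-p}\bigr).
\end{equation*}
The convex function $r^{-p}$ has a steeper mean slope on $[r_n,r_1]$ than on
$[\bar r,r_1]$. Thus $r_1-r_n\leq m(r_1-\bar r)$, that is,
\begin{equation}\label{eq:W-controls}
 F\,(r_1-r_n)\leq m\cW.
\end{equation}

\begin{proposition}\label{prop:monotone}
Suppose that a solution of~\eqref{eq:flow} satisfies
\begin{equation}\label{eq:dominance}
 r_n\geq\Bigl(1-\frac\Delta p\Bigr)\bar r\qquad\text{on }\Sn\times[t_1,T).
\end{equation}
Then $\max_{\Sn}\cW$ is nonincreasing on $[t_1,T)$.
Condition~\eqref{eq:dominance} holds in each of the following cases.
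\begin{enumerate}
\item[(i)] $m\leq4$.
\item[(ii)] $r_n\geq(1-\frac1{2p})r_1$ on $\Sn\times[t_1,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (ii), \eqref{eq:dominance} follows from $\bar r\leq r_1$ and
$\Delta>1/2$. In case (i), \eqref{eq:W} gives $r_n\geq4^{-s}\bar r$, where
$s=1/p$. The function
\begin{equation*}
 \frac{1-4^{-s}}s=\int_0^{\log4}e^{-sy}\,dy
\end{equation*}
is convex in $s$. It equals $\log4<1.39$ at $s=0$ and $0.75$ at $s=1$. So it
is at most $1.39-0.64s=\Delta$ on $[0,1]$, and~\eqref{eq:dominance} follows.

Now assume~\eqref{eq:dominance}. Fix $t_2\in[t_1,T)$ and $\varepsilon>0$,
and let
\begin{equation*}
 W(t)=\max_{\Sn}\cW(\cdot,t_2)+\varepsilon(1+t-t_2).
\end{equation*}
It is enough to show that $\cW<W(t)$ for $t\geq t_2$. Suppose that equality
first occurs at $(z_0,t_0)$. By~\eqref{eq:equiv} and $\partial_W\phi>0$, the
smooth function $\varphi=\phi(F,W(t))$ satisfies the hypotheses of
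Lemma~\ref{lem:r1}. At $(z_0,t_0)$ we have $r_1=\phi$ and $\bar r=\rho$.

Put $c_i=\nb_i\log F$. By~\eqref{eq:evol-hF},
\begin{equation*}
 \nb_i\varphi=\phi'c_i,\qquad
 \cP\varphi=\varepsilon\,\partial_W\phi+\cA\phi'-\phi''\sum_ia_ic_i^2.
\end{equation*}
Since $\phi'\ne0$, Lemma~\ref{lem:r1} shows that $c_j=0$ if $j\ne1$ and
$r_j=r_1$. So~\eqref{eq:r1} becomes
\begin{equation}\label{eq:three}
\begin{aligned}
 \varepsilon\,\partial_W\phi\leq{}&\bigl[(p-1)F-\cA(\phi+\phi')\bigr]
 +\Bigl[a_1\phi''c_1^2-(p+1)\sum_i\frac{a_i}{r_i}T_{1ii}^2\Bigr]\\
 &+\sum_{r_j<r_1}a_j\Bigl[\phi''-\frac{2(\phi')^2}{r_1-r_j}\Bigr]c_j^2.
\end{aligned}
\end{equation}
The left side is positive. We show that every bracket is nonpositive, which
gives a contradiction.

\medskip
\noindent\emph{The reaction term.}
The power mean inequality gives $\sum_{i\in J}r_i^{-p-1}\geq m\rho^{-p-1}$.
Hence $\cA\geq\frac pn(m\rho^{-p-1}+\iota\phi^{-p-1})$.
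By~\eqref{eq:alg0} we have $\phi+\phi'>0$ and
$\cA(\phi+\phi')\geq(p-1)F$.

\medskip
\noindent\emph{The direction of the largest radius.}
Differentiating $F$ gives $nFc_1=-p\sum_ir_i^{-p-1}T_{1ii}$. We also know
that $T_{111}=\phi'c_1$. Comparing with~\eqref{eq:first}, we find
\begin{equation*}
 \sum_{i\in J}r_i^{-p-1}T_{1ii}=m\rho^{-p-1}\rho'c_1.
\end{equation*}
Since $\sum_{i\in J}r_i^{-p}=m\rho^{-p}$, Cauchy's inequality yields
\begin{equation*}
 \sum_{i\in J}r_i^{-p-2}T_{1ii}^2\geq m\rho^{-p-2}(\rho')^2c_1^2.
\end{equation*}
If $\iota=1$, we add the term with $i=1$. In both cases,
using~\eqref{eq:alg1},
\begin{equation*}
 (p+1)\sum_i\frac{a_i}{r_i}T_{1ii}^2\geq\frac pnEc_1^2
 \geq\frac pn\phi^{-p-1}\phi''c_1^2=a_1\phi''c_1^2.
\end{equation*}

\medskip
\noindent\emph{The remaining directions.}
By~\eqref{eq:dominance} we have $r_1-r_j\leq\phi-(1-\Delta/p)\rho$. Since
$\phi''>0$, the brackets in the last sum of~\eqref{eq:three} are
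nonpositive by~\eqref{eq:alg2}.
\end{proof}

\begin{remark}\label{rem:limit}
Letting $d\to\infty$ in~\eqref{eq:Q} shows that~\eqref{eq:alg2} cannot hold
with a constant $\Delta$ larger than $(3-1/p)/2$. A mean over $m$ radii
requires $\Delta\geq p(1-m^{-1/p})$, and this tends to $\log m$ as
$p\to\infty$. Since $\log5>3/2$, the argument above cannot cover all $p$
when $n\geq6$. This is a limitation of the quantity $\cW$, and we know of no
counterexample to convergence.
\end{remark}

\section{Smooth convergence to a round point}\label{sec:convergence}

In this section constants may depend on $M_0$ and $p$.

\begin{proposition}\label{prop:criterion}
Let $n\geq2$ and $p>1$. If a solution of~\eqref{eq:flow}
satisfies~\eqref{eq:goal} on $\Sn\times[t_1,T)$ for some $t_1<T$,
then~\eqref{eq:convergence} holds.
\end{proposition}

\begin{proof}
By~\eqref{eq:means} and Proposition~\ref{prop:extinction},
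$Fr_n\geq n^{-1/p}F^{1-1/p}\geq c>0$. So~\eqref{eq:goal} gives
$r_1\leq Cr_n$. A pointwise bound on this ratio bounds the ratio of
circumradius to inradius \cite[Theorem~5.1 and Lemma~5.4]{An94}. Since
$x_*\in\Omega_t$, it follows from~\eqref{eq:spheres} that $u\leq C$.

Now~\eqref{eq:F-u} gives $\wt F\leq C$, and Lemma~\ref{lem:reflection}
gives $\wt r_n\geq c$ and $u\geq c$. Taking a large fixed $\delta$
in~\eqref{eq:F-lower}, we obtain $\wt F\geq c$ for large $\tau$. Hence
$\wt r_1\leq C\wt r_n\leq C\wt F^{-1/p}\leq C$. The estimates
for~\eqref{eq:krylov}, applied to~\eqref{eq:normalized}, now bound all
derivatives of $u$. In addition, \eqref{eq:goal} becomes
\begin{equation}\label{eq:decay}
 \wt r_1-\wt r_n\leq C\ell^{p-1}.
\end{equation}

Write $u=u_0+\langle\xi,z\rangle+v$, where $u_0\in\R$, $\xi\in\R^{n+1}$, and
$v$ is orthogonal to the spherical harmonics of degree at most one. Let
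$\wt B^\circ$ be the trace-free part of $\wt B$. Bochner's formula gives
\begin{equation*}
 \int_{\Sn}|\wt B^\circ|^2
 =\frac{n-1}n\int_{\Sn}\bar\Delta v\,(\bar\Delta v+nv)
 \geq c(n)\int_{\Sn}v^2.
\end{equation*}
By~\eqref{eq:decay} and interpolation with the derivative bounds,
$\|v\|_{C^j}\leq C\ell^\mu$ for every $j$ and every $\mu<p-1$.

It remains to estimate $u_0$ and $\xi$. The rescaled body lies between the
balls with centre $\xi$ and radii $u_0\pm\|v\|_{C^0}$.
So~\eqref{eq:spheres} gives $|u_0-1|\leq\|v\|_{C^0}$. By
Lemma~\ref{lem:reflection},
\begin{equation*}
 u_0-|\xi|+\|v\|_{C^0}\geq\min u\geq\min\wt r_n\geq u_0-C\|v\|_{C^2},
\end{equation*}
and so $|\xi|\leq C\|v\|_{C^2}$. This proves~\eqref{eq:convergence} for $t$
close to $T$. On the remaining compact time interval it holds after
increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $\iota=0$ if $n\leq4$ and $\iota=1$ if $n=5$. Then $m\leq4$, so
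$\max\cW$ is nonincreasing on $[0,T)$ by
Proposition~\ref{prop:monotone}(i). By~\eqref{eq:W-controls} the
bound~\eqref{eq:goal} holds, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{High powers in every dimension}\label{sec:high}

Let $n\geq2$ be arbitrary. We fix $\varepsilon_0=1/2000$ and assume
$p\geq1/\varepsilon_0$. In this section the constants $C(n)$ do not depend
on $p$ or on $M_0$.

\subsection{A barrier for the largest radius}

Set
\begin{equation*}
 Z(\tau)=\max_{\Sn}\frac{\wt r_1}{u^2}.
\end{equation*}

\begin{lemma}\label{lem:Z}
Let $1/p\leq\varepsilon\leq\varepsilon_0$, and suppose that
$u\geq1-\varepsilon$ on $\Sn\times[\tau',\tau'']$. Then
\begin{equation}\label{eq:Z}
 Z(\tau'')\leq\max\bigl\{1+20\varepsilon,\ e^{-(\tau''-\tau')/2}Z(\tau')\bigr\}.
\end{equation}
At any time when $Z\leq1+20\varepsilon$, we have $u\leq1+1700\varepsilon$.
\end{lemma}

\begin{proof}
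Suppose that~\eqref{eq:Z} fails. Then $e^{\tau/2}Z(\tau)$ attains its
maximum over $[\tau',\tau'']$ at some $\tau_*>\tau'$, and
$Z(\tau_*)\geq Z(\tau'')>1+20\varepsilon$. The function
\begin{equation*}
 \varphi=e^{-(\tau-\tau_*)/2}Z(\tau_*)\,u^2
\end{equation*}
touches $\wt r_1$ from above at a point $(z_*,\tau_*)$. Write
$\Gamma=\sum_i\wt a_i(\nb_iu)^2/u^2$. By~\eqref{eq:normalized},
\begin{equation*}
 \frac{\wt\cP\varphi}\varphi
 =\frac32+2\wt\cA-\frac{2(p+1)\wt F}u-2\Gamma.
\end{equation*}
On the other hand, rescaling~\eqref{eq:r1-weak} gives, at $(z_*,\tau_*)$,
\begin{equation*}
 \frac{\wt\cP\varphi}\varphi
 \leq1+\frac{(p-1)\wt F}\varphi-\wt\cA-8\Gamma.
\end{equation*}
Combining these two relations with~\eqref{eq:means}, we obtain
\begin{equation*}
 \frac12\leq p\wt F\Bigl(\frac1\varphi+\frac{2(1+1/p)}u-3\wt F^{1/p}\Bigr).
\end{equation*}

At this point $\varphi\geq(1+20\varepsilon)(1-\varepsilon)^2\geq1+17\varepsilon$,
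so $1/\varphi\leq1-11\varepsilon$. Also
$2(1+1/p)/u\leq2(1+\varepsilon)/(1-\varepsilon)\leq2+5\varepsilon$.
Therefore
\begin{equation*}
 \frac12\leq3\max_{f\geq0}\,pf^p(1-2\varepsilon-f)
 =3(1-2\varepsilon)^{p+1}\Bigl(\frac p{p+1}\Bigr)^{p+1}\leq3e^{-3}.
\end{equation*}
This is false, and~\eqref{eq:Z} follows.

For the last assertion, restrict $v=u-1$ to a unit-speed geodesic with
parameter $y\in[0,\pi]$ that starts at a minimum point of $u$. Then
$v_y(0)=0$, and $v(0)\leq0$ by~\eqref{eq:spheres}. As long as $u\leq2$,
\begin{equation*}
 v_{yy}\leq\wt r_1-u\leq uv+20\varepsilon u^2
 \leq2\max\{v,0\}+80\varepsilon.
\end{equation*}
Integrating twice and applying Gronwall's inequality gives
\begin{equation*}
 v\leq40\varepsilon\bigl(\cosh(\sqrt2\,y)-1\bigr)\leq1700\varepsilon<1.
\end{equation*}
So $u$ never reaches $2$, and the bound holds on all of $\Sn$.
\end{proof}

\begin{proposition}\label{prop:near}
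There are $p_1(n)$ and $C(n)$ such that, if $p\geq p_1(n)$
and~\eqref{eq:Lambda} holds, then for all sufficiently large $\tau$
\begin{equation}\label{eq:near}
 |u-1|\leq\frac{C(n)}p,\qquad|\wt r_i-1|\leq\frac{C(n)}p\quad(1\leq i\leq n).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. A bound on the shape.}
Let $\kappa_-$ and $\kappa_+$ be the smallest and largest principal
curvatures on $M_0$. By Blaschke's rolling theorem, $\Omega_0$ contains a
ball of radius $1/\kappa_+$ and lies in a ball of radius $1/\kappa_-$. Thus
$\ell(T/2)\geq\ell(0)/2\geq1/(2\kappa_+)$. By
Proposition~\ref{prop:extinction},
\begin{equation*}
 \wt r_1\leq2\Lambda,\qquad u\leq4\Lambda\qquad\text{at }\tau=\tau_0.
\end{equation*}
Put $\tau_1=\tau_0+2\log(4\Lambda)$. Since $\partial_\tau u\leq u$, we have
$u\leq(4\Lambda)^3$ on $[\tau_0,\tau_1]$. Let $[\tau_0,\tau_2)$ be the
maximal interval on which $u<2(4\Lambda)^3$. Then $\tau_2>\tau_1$.

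Choose $p_1(n)\geq1/\varepsilon_0$ so large that
\begin{equation*}
 256\,n(p+1)\exp(3p/10^4)\leq\exp(\varepsilon_0p)\qquad(p\geq p_1(n)).
\end{equation*}
By~\eqref{eq:F-u} and~\eqref{eq:Lambda}, $n\wt F\leq\exp(\varepsilon_0p)$ on
$[\tau_0,\tau_2)$. So Lemma~\ref{lem:reflection} gives
$u\geq1-\varepsilon_0$ there. In particular $Z(\tau_0)\leq4\Lambda$.
Lemma~\ref{lem:Z} now shows that $Z\leq1+20\varepsilon_0$ and
$u\leq1+1700\varepsilon_0<2$ on $[\tau_1,\tau_2)$. Hence $\tau_2=\infty$,
and
\begin{equation*}
 1-\varepsilon_0\leq u\leq2\qquad(\tau\geq\tau_1).
\end{equation*}

\medskip
\noindent\emph{Step 2. Improvement to order $1/p$.}
Let $\alpha=p\limsup_{\tau\to\infty}\|u-1\|_{C^0}$, which is finite by
Step~1. Take $\delta=(\log2)/(p+1)$ in~\eqref{eq:F-upper}. Then
\begin{equation*}
 \limsup_{\tau\to\infty}\,\max_{\Sn}\wt F
 \leq4(p+1)\Bigl(\frac{2\alpha}p+\delta\Bigr)<16\alpha+4.
\end{equation*}
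Set $L=\log\bigl(n(16\alpha+4)\bigr)\geq1$ and
$\varepsilon=\min\{\varepsilon_0,L/p\}$. By Lemma~\ref{lem:reflection} and
Step~1, for all large $\tau$ we have $\wt r_n\geq1-L/p$ and
$u\geq1-\varepsilon$. By Lemma~\ref{lem:Z}, for all large $\tau$ we then
also have
\begin{equation*}
 \wt r_1\leq(1+20\varepsilon)u^2,\qquad u\leq1+1700\varepsilon.
\end{equation*}
It follows that $\alpha\leq1700\log\bigl(n(16\alpha+4)\bigr)$. So $\alpha$
and $L$ are bounded in terms of $n$ alone, and~\eqref{eq:near} follows.
\end{proof}

\subsection{The limit equation}

\begin{lemma}\label{lem:liouville}
Let $\eta$ be a smooth function on $\Sn\times\R$ that is bounded together
with each of its derivatives. Suppose that
\begin{equation}\label{eq:limit}
 \partial_s\eta=1-\frac1n\tr e^{-b},\qquad b=\nb^2\eta+\eta\sigma.
\end{equation}
Then $b(\cdot,s)$ is a multiple of $\sigma$ for every $s$.
\end{lemma}

\begin{proof}
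Fix $e\in\Sn$, and let $z^*$ be the reflection of $z$ as in
Lemma~\ref{lem:reflection}. The function
$\omega(z,s)=\eta(z,s)-\eta(z^*,s)$ vanishes on the boundary of the
hemisphere $D=\{\langle z,e\rangle>0\}$. It solves a uniformly parabolic
equation
\begin{equation*}
 \partial_s\omega=\bar a^{ij}(\nb_i\nb_j\omega+\omega\sigma_{ij})
\end{equation*}
with smooth coefficients, and $\langle z,e\rangle$ solves the same equation.
Put
\begin{equation*}
 \mu_+(s)=\sup_D\frac{\omega(z,s)}{\langle z,e\rangle},\qquad
 \mu_-(s)=\inf_D\frac{\omega(z,s)}{\langle z,e\rangle}.
\end{equation*}
These quantities are bounded, and they depend continuously on
$\eta(\cdot,s)$ in $C^1$. By the maximum principle, $\mu_+$ is nonincreasing
and $\mu_-$ is nondecreasing. Let $\bar\mu_\pm$ be their limits as
$s\to-\infty$.

Choose $s_k\to-\infty$ so that $\eta(\cdot,s_k+\cdot)$ converges smoothly on
compact sets to a solution $\bar\eta$ of~\eqref{eq:limit}. For the
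corresponding function $\bar\omega$, the supremum and infimum above equal
$\bar\mu_+$ and $\bar\mu_-$ at all times. Consider the nonnegative solution
$\bar\mu_+\langle z,e\rangle-\bar\omega$. If it were not identically zero at
some time, the strong maximum principle and Hopf's lemma would bound it
below by a positive multiple of $\langle z,e\rangle$ at any later time. The
supremum would then be smaller than $\bar\mu_+$. Hence
$\bar\omega=\bar\mu_+\langle z,e\rangle$, and $\bar\mu_-=\bar\mu_+$.

By monotonicity, $\mu_-(s)=\mu_+(s)$ for all $s$. So $\omega(\cdot,s)$ is a
linear function, and $b(\cdot,s)$ is invariant under the reflection. Since
$e$ was arbitrary, $b(\cdot,s)$ is invariant under $O(n+1)$. It is therefore
a multiple of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We claim that there is $p_0(n)\geq p_1(n)$ such that, if $p\geq p_0(n)$
and~\eqref{eq:Lambda} holds, then
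\begin{equation}\label{eq:eventual}
 r_n\geq\Bigl(1-\frac1{2p}\Bigr)r_1
\end{equation}
at all times close enough to $T$.

Suppose not. Then there are exponents $p_k\to\infty$ and solutions $u_k$
whose initial data satisfy~\eqref{eq:Lambda}, such that~\eqref{eq:eventual}
fails for $u_k$ at arbitrarily late times. By Proposition~\ref{prop:near},
we can choose a point $(z_k,\hat\tau_k)$ where it fails and such
that~\eqref{eq:near} holds for all $\tau\geq\hat\tau_k-1$. For $s\geq-p_k$,
define
\begin{equation*}
 \eta_k(z,s)=p_k\bigl(u_k(z,\hat\tau_k+s/p_k)-1\bigr),\qquad
 b_k=\nb^2\eta_k+\eta_k\sigma.
\end{equation*}
The radius tensor of $u_k$ is $\sigma+b_k/p_k$. So $|\eta_k|+|b_k|\leq C(n)$
by~\eqref{eq:near}, and~\eqref{eq:normalized} becomes
\begin{equation*}
 \partial_s\eta_k
 =1+\frac{\eta_k}{p_k}-\frac1n\tr\Bigl(I+\frac{b_k}{p_k}\Bigr)^{-p_k}.
\end{equation*}

The functions $b\mapsto-\frac1n\tr(I+b/p_k)^{-p_k}$ are concave and converge
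smoothly to $-\frac1n\tr e^{-b}$ on bounded sets. In particular they are
uniformly elliptic there for large $k$. The estimates for~\eqref{eq:krylov}
therefore bound each derivative of $\eta_k$ for $s\geq1-p_k$, independently
of $k$. A subsequence converges smoothly on compact sets to a function
$\eta$ as in Lemma~\ref{lem:liouville}.

At $(z_k,0)$, the failure of~\eqref{eq:eventual} means that the largest and
smallest eigenvalues of $b_k$ differ by more than $\wt r_1/2$, and
$\wt r_1\to1$ as $k\to\infty$. So $b(\cdot,0)$ is not a multiple of
$\sigma$. This contradicts Lemma~\ref{lem:liouville} and proves the claim.

By~\eqref{eq:eventual} and Proposition~\ref{prop:monotone}(ii) with
$\iota=0$, the quantity $\max\cW$ is nonincreasing near $T$.
Then~\eqref{eq:goal} follows from~\eqref{eq:W-controls}, and
Proposition~\ref{prop:criterion} gives~\eqref{eq:convergence}.
\end{proof}

\end{document}
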